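# Hamiltonian, Geometric Momentum and Force Operators for a Spin Zero Particle on a Curve: Arbitrary Isotropic Kinetic Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin zero particle with kinetic energy $\Phi(p^2)$ is confined to a thin tube of arbitrary cross-section around a space curve. The function $\Phi$ is increasing, obeys standard symbol bounds, and may have any positive order. This includes the relativistic energy and every power of $|p|$, so the operator is in general nonlocal. We prove that the Hamiltonian converges in the norm-resolvent sense, with an explicit rate, to a second order operator on the curve. Bending always enters this operator through the combination $-\partial_s^2-\kappa^2/4$. The choice of $\Phi$ affects only the effective mass and the strength of the twisting terms. If the kinetic energy has order at least one and the transverse ground state is simple, the 3D momentum converges to the geometric momentum, and the confining force converges to an explicit force operator. The results are applied to a relativistic particle on a helix.

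## I. Introduction

A quantum particle squeezed onto a curve retains a trace of the surrounding space. Jensen and Koppe [1] and da Costa [2] developed the method, now called thin layer quantization, that exhibits this trace as the geometric potential $-\hbar^2\kappa^2/8m$. Shikakhwa and Chair [3] recovered the potential by splitting the 3D momentum into Hermitian tangential and normal parts and discarding the normal kinetic energy. They also obtained the curve analogue of the geometric momentum [4] and the associated force operator. Rigorous versions of the limit include twisted cross-sections, bounded discontinuous curvature and higher order corrections [5–8].

All these works start from $p^2/2m$. Euclidean symmetry, however, allows any function $\Phi(p^2)$, and the relativistic energy is an important example. Between infinite walls such an operator is not a function of the Dirichlet Laplacian, so the known limit theorems do not apply.

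For the fractional Laplacian, the closest works concern straight cylinders and multi-tubes [9,10], the existence of bound states in a bent strip [11], and flat thin domains [12,13]. Thin curved sets have also been studied for the free plate [14] and for Dirac spinors [15], where the limits are different. To our knowledge, the effective Hamiltonian of $\Phi(p^2)$ in a curved tube has not been determined, even for $\Phi(p^2)=|p|$.

In the present work we determine it for a broad class of $\Phi$. Set $\hbar=1$. If the ground state $\chi$ of the cross-section is simple, the result is

$$
H_c=A\Big(-\partial_s^2-\frac{\kappa^2}{4}\Big)+B\,\vartheta^2,\qquad
A=\langle\chi,\Phi'(-\Delta_\perp)\chi\rangle,\quad
B=\langle\partial_\varphi\chi,\Phi'(-\Delta_\perp)\partial_\varphi\chi\rangle. \tag{1}
$$

Here $\vartheta$ is the twisting rate and $\partial_\varphi$ is the angular derivative in the cross-section. The coefficient $1/4$ depends neither on $\Phi$ nor on the cross-section. Degenerate ground states give a matrix version of (1).

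The proof starts from an exact formula for the distance between two points of the tube. Chord expansions are known to produce curvature potentials for kernels restricted to a submanifold [16]. Here the kernel is singular and acts on the whole tube, and a transverse energy much larger than the desired term must be removed. We use Kuranishi's change of frequency variable from pseudodifferential calculus, and compare quadratic forms in the spirit of [7,17].

Section II expands the 3D kinetic energy. Section III derives the Hamiltonian on the curve, and Sections IV and V treat the momentum and the force. Section VI considers the helix, and Section VII concludes.

## II. The 3D kinetic energy operator

### Coordinates and assumptions

Let $\gamma(s)$ be a smooth curve with arc length $s\in S$, where $S=\mathbb R$ or $S=\mathbb R/L\mathbb Z$. Write $\hat t=\gamma'$, $\boldsymbol\kappa=\hat t'$ and $\kappa=|\boldsymbol\kappa|$. Let $e_1,e_2$ be a smooth orthonormal normal frame on $S$, and put $\vartheta=e_1'\cdot e_2$. For the Frenet frame, $\vartheta$ is the torsion $\tau$.

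We assume that all derivatives of $\hat t,e_1,e_2$ are bounded, and that for some $c_0>0$

$$
|\gamma(s)-\gamma(s')|\ge c_0\operatorname{dist}_S(s,s'). \tag{2}
$$

Smooth simple closed curves and helices satisfy these conditions. The cross-section $\omega$ is any nonempty open subset of the unit disc, and the tube is

$$
\Omega_\varepsilon=\{\gamma(s)+\varepsilon(y_1e_1+y_2e_2):\ s\in S,\ y\in\omega\}.
$$

The function $\Phi$ is smooth, nonnegative and nondecreasing on $(0,\infty)$. We assume that for some $\nu>0$, some $0<\alpha<2$, and all $j\ge0$,

$$
\begin{aligned}
&|\Phi^{(j)}(\lambda)|\le C_j\lambda^{\alpha/2-j} &&(\lambda\le1),\\
&|\Phi^{(j)}(\lambda)|\le C_j\lambda^{\nu-j},\qquad \Phi'(\lambda)\ge c\,\lambda^{\nu-1} &&(\lambda\ge1),
\end{aligned} \tag{3}
$$

with $c>0$. For example, $\Phi=\lambda^\nu$ is allowed for every $\nu>0$, with any $\alpha\le2\nu$ below $2$. The rate of convergence will be

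$$
r_\varepsilon=\begin{cases}\varepsilon^\alpha,&\alpha<1,\\ \varepsilon\log(1/\varepsilon),&\alpha=1,\\ \varepsilon,&\alpha>1.\end{cases} \tag{4}
$$

Throughout, $\varepsilon$ is small, $\lesssim$ denotes an inequality with a constant independent of $\varepsilon$, and $\langle a\rangle=(1+|a|^2)^{1/2}$.

Rotating $e_1,e_2$ gives Bishop's parallel frame $n_1,n_2$ [18], with $n_j'=-\kappa_j\hat t$. Define $z$ by $\sum z_jn_j=\sum y_je_j$, and write $z\cdot\kappa=\sum z_j\kappa_j$. Then

$$
X(s,z)=\gamma(s)+\varepsilon\sum_j z_jn_j(s),\qquad \partial_sX=h\,\hat t,\qquad h(s,z)=1-\varepsilon z\cdot\kappa(s).
$$

We straighten the tube by the unitary map $U\Psi=\varepsilon\sqrt h\;\Psi\circ X$. The longitudinal momentum is

$$
\Pi=-i\partial_s\big|_z=-i\big(\partial_s\big|_y-\vartheta\,\partial_\varphi\big),\qquad \partial_\varphi=y_1\partial_{y_2}-y_2\partial_{y_1}. \tag{5}
$$

It commutes with $\Delta_\perp=\Delta_z=\Delta_y$. Let $k,\eta$ be the Fourier variables dual to $s,z$, and put $\sigma=\varepsilon k$, $\xi=(\sigma,\eta)$ and $\Lambda=\langle\xi\rangle$. We identify functions of these variables with Fourier multipliers, and set

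$$
\|u\|_j=\|\langle\eta\rangle^ju\|,\qquad N(u)=\|\Lambda^\nu u\|+\|\Lambda^{\nu-1}\Pi u\|.
$$

On a closed curve the $n_j$ need not be periodic. We then work on the line, where the functions below are almost periodic in $s$, and read $\int_Sds$ as $L$ times the mean value. Parseval's identity holds with a sum over $k$ in place of the integral.

### Three facts about functions in the tube

All functions in this subsection are supported in $|z|\le1$.

**(a)** For each real $j$, multiplication by a smooth function with bounded derivatives is bounded in the norm $\|\Lambda^j\cdot\|$, uniformly in $\varepsilon$. Replacing $\Pi$ by $-i\partial_s|_y$ in $\Lambda$ gives a uniformly equivalent norm. In the variable $s/\varepsilon$, these statements are the usual invariance of Sobolev spaces under multipliers and diffeomorphisms with bounded derivatives. In particular, such multiplications are bounded for $N$.

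**(b)** Pairing $u(z)$ with a cut-off plane wave gives $\sup_{|\eta|\le1}|\hat u(\eta)|\lesssim\|u\|_{H^{-n}}$ for every $n$. Since $|\eta|^{\alpha-2}$ is integrable near the origin of $\mathbb R^2$,

$$
\int_{|\eta|\le1}|\eta|^{\alpha-2}|\hat u||\hat v|\,d\eta\lesssim\|u\|_{H^{-n}}\|v\|_{H^{-n}}. \tag{6}
$$

Define

$$
\Theta(\sigma,\eta)=\mathbf 1_{|\eta|\le1}\,|\eta|^{\alpha-2}\min(1,|\sigma|/|\eta|).
$$

Polar coordinates give $\int\Theta(\varepsilon,\eta)\,d\eta\lesssim r_\varepsilon$. Hence

$$
\int\Theta(\varepsilon k,\eta)\,d\eta\lesssim\min(r_\varepsilon\langle k\rangle,1)\lesssim r_\varepsilon\langle k\rangle\langle\sigma\rangle^{-1}.
$$

As $\langle\sigma\rangle^{-1}\langle\eta\rangle^{-1}\le\Lambda^{\nu-1}$, functions of $(s,z)$ satisfy

$$
\iint\Theta\,|\hat u||\hat v|\,d\eta\,dk\lesssim r_\varepsilon N(u)\|v\|_{-2}. \tag{7}
$$

**(c)** For each real $j$,

$$
\|u\|_{H^j}^2\lesssim\int_{|\eta|\ge1}\langle\eta\rangle^{2j}|\hat u|^2\,d\eta. \tag{8}
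$$

Otherwise there would be a sequence of norm one for which the right side tends to zero. Its Fourier transforms are entire and locally uniformly bounded, so a subsequence converges locally uniformly. The limit vanishes for real $|\eta|\ge1$, hence everywhere. This contradicts the normalization.

### Expansion of the kinetic energy

Define the curved and flat forms

$$
Q_\varepsilon(u,v)=\langle U^{-1}u,\Phi(-\varepsilon^2\Delta)U^{-1}v\rangle,\qquad
Q^0_\varepsilon(u,v)=\langle u,\Phi(\varepsilon^2\Pi^2-\Delta_\perp)v\rangle,
$$

where functions are extended by zero outside the tube. We shall prove

$$
\Big|Q_\varepsilon(u,v)-Q^0_\varepsilon(u,v)+\frac{\varepsilon^2}{4}\langle u,\kappa^2\Phi'(-\Delta_\perp)v\rangle\Big|
\lesssim\varepsilon^2r_\varepsilon N(u)N(v). \tag{9}
$$

By density, it suffices to consider $u,v\in C_c^\infty(S\times\omega)$.

The vector $X(s_1,z)-X(s_1,w)$ is normal to $\hat t(s_1)$. Therefore

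$$
\partial_{s_1}|X(s_1,z)-X(s,w)|^2=2h(s_1,z)\int_s^{s_1}h(s_2,w)\,\hat t(s_1)\cdot\hat t(s_2)\,ds_2.
$$

Integrating from $s$ to $s+\varepsilon x$ gives the exact identity

$$
|X(s+\varepsilon x,z)-X(s,w)|^2=\varepsilon^2\big(x^2G+|z-w|^2\big), \tag{10}
$$

where

$$
G=2\int_0^1\!\!\int_0^a h(s+\varepsilon ax,z)\,h(s+\varepsilon bx,w)\;\hat t(s+\varepsilon ax)\cdot\hat t(s+\varepsilon bx)\,db\,da.
$$

Fix $\delta>0$, smaller than $L/2$ for a closed curve, such that $1/2\le G\le2$ for $|\varepsilon x|\le\delta$ and $|z|,|w|\le2$. Together, (2) and (10) show that the tube coordinates are injective.

Let $K$ be the inverse Fourier transform of $\Phi(|\xi|^2)$ in $\mathbb R^3$. It is a radial distribution, smooth away from zero. Decomposing $\Phi$ dyadically and integrating by parts with (3) gives

$$
|\partial^\beta K(Y)|\lesssim|Y|^{-3-\alpha-|\beta|}\qquad(|Y|\ge1). \tag{11}
$$

Write

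$$
Q_\varepsilon(u,v)=\int\bar u(s+\varepsilon x,z)\,J\,v(s,w)\,ds\,dx\,dz\,dw.
$$

On a closed curve we set $J=0$ for $|\varepsilon x|>L/2$. Since $K$ is radial, (10) yields

$$
J=\sqrt{h(s+\varepsilon x,z)h(s,w)}\;K\big(x\sqrt G,\,z-w\big)\qquad(|\varepsilon x|\le\delta). \tag{12}
$$

The kernel of $Q_\varepsilon^0$ is $K(x,z-w)$.

Now expand in $\varepsilon$ at fixed $s,x,z,w$. With $g=h(s,z)h(s,w)$,

$$
\begin{aligned}
G&=g-\tfrac{\varepsilon^2x}{3}(2z+w)\cdot\kappa'-\tfrac{\varepsilon^2\kappa^2x^2}{12}+O(\varepsilon^3),\\
h(s+\varepsilon x,z)h(s,w)&=g-\varepsilon^2x\,z\cdot\kappa'+O(\varepsilon^3).
\end{aligned}
$$

Put $D=x\partial_x$. The Taylor series of $\sqrt g\,K(x\sqrt g,\cdot)$ is $\exp[\tfrac12(\log g)(1+D)]K$. Consequently $J=K+\varepsilon K_1+\varepsilon^2K_2+J_{\rm rem}$, with

$$
K_1=-\tfrac12\big((z+w)\cdot\kappa\big)(1+D)K, \tag{13}
$$

$$
\begin{aligned}
K_2=\Big[&-\tfrac14\big((z\cdot\kappa)^2+(w\cdot\kappa)^2\big)(1+D)+\tfrac18\big((z+w)\cdot\kappa\big)^2(1+D)^2\\
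&-\tfrac x2\,z\cdot\kappa'-\tfrac x6\big((2z+w)\cdot\kappa'\big)D-\tfrac{\kappa^2}{24}x^2D\Big]K.
\end{aligned} \tag{14}
$$

Each term is a convolution kernel multiplied by a polynomial in $z,w$ with coefficients depending on $s$. By (a), these factors can be absorbed into $u$ and $v$.

*The first order term.* Under the Fourier transform, $1+D$ becomes $-\sigma\partial_\sigma$. Thus $(1+D)K$ has symbol $-2\varepsilon^2k^2\Phi'(|\xi|^2)$. Place one factor $k$ on each function and use

$$
\Phi'(|\xi|^2)\lesssim\Lambda^{2\nu-2}+\mathbf 1_{|\xi|\le1}|\eta|^{\alpha-2}.
$$

By (6), the form of $\varepsilon K_1$ is $O(\varepsilon^3N(u)N(v))$.

*The second order term.* Every symbol $m(\sigma,\eta)$ arising in (14) satisfies

$$
|m|+|\xi||\partial_\sigma m|\lesssim
\begin{cases}|\xi|^{\alpha-2},&|\xi|\le1,\\ |\xi|^{2\nu},&|\xi|\ge1.\end{cases}
$$

Use the mean value theorem when $|\sigma|\le|\eta|$, and bound the two values separately otherwise. This gives

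$$
|m(\sigma,\eta)-m(0,\eta)|\lesssim|\sigma|\Lambda^{2\nu-1}+\Theta(\sigma,\eta).
$$

By Cauchy–Schwarz and (7), setting $\sigma=0$ in the symbols changes the form of $K_2$ by $O(r_\varepsilon N(u)N(v))$.

At $\sigma=0$ the symbols containing $1+D$ vanish. So do those of $xK$ and $xDK$, which are odd in $\sigma$. Only the last term survives, and it equals

$$
-\frac{\kappa^2}{24}\,\partial_\sigma^2(1+\sigma\partial_\sigma)\Phi(\sigma^2+\eta^2)\Big|_{\sigma=0}
=-\frac{\kappa^2}{4}\Phi'(\eta^2). \tag{15}
$$

*The remainder.* Use a smooth radial cutoff to write $K=K_{\rm near}+K_{\rm far}$. Here $K_{\rm near}$ is supported in $|Y|\le2$, and $K_{\rm far}$ vanishes for $|Y|\le1$. The remainder is linear in $K$, so we treat the two parts separately.

For $K_{\rm far}$ and $|\varepsilon x|\le\delta$, the $j$-th $\varepsilon$-derivatives of $G$ and of the factors $h$ are $O(\langle x\rangle^j)$. Taylor's theorem and (11) give

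$$
|J_{\rm rem}|\lesssim\varepsilon^3\langle x\rangle^{-\alpha}.
$$

For $|\varepsilon x|>\delta$, conditions (2) and (11) bound both $J$ and its Taylor polynomial by a constant times $\varepsilon^2|x|^{-1-\alpha}$. Integration over $x$ gives $O(\varepsilon^2r_\varepsilon)$. Since $z,w$ range over a bounded set, Schur's test bounds this part by a constant times $\varepsilon^2r_\varepsilon\|u\|\|v\|$.

The Fourier transform $\widehat K_{\rm near}$ is a smooth symbol of order $2\nu$. Indeed, it is entire, and for $|\xi|\ge1$ it differs from $\Phi(|\xi|^2)$ by a function that decreases rapidly with all derivatives. Substituting $\sigma\to\sigma/\sqrt G$ in its Fourier integral writes the near part of (12) as

$$
(2\pi)^{-3}\int e^{i(\sigma x+\eta\cdot(z-w))}\mathcal A\,d\xi,\qquad
\mathcal A=\sqrt{\frac{h(s+\varepsilon x,z)h(s,w)}{G}}\;\widehat K_{\rm near}\big(\sigma/\sqrt G,\eta\big).
$$

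To justify the substitution, mollify $K_{\rm near}$ radially and pass to the limit.

By (2), this kernel and its Taylor coefficients are supported in a fixed bounded range of $x$. We may therefore insert a fixed smooth cutoff in $x,z,w$. The Taylor remainder of the amplitude is then $\varepsilon^3\mathcal A_3$, where

$$
|\partial_{s,x,z,w}^{\beta}\partial_\xi^{\beta'}\mathcal A_3|\le C_{\beta\beta'}\langle\xi\rangle^{2\nu-|\beta'|}
$$

uniformly in $\varepsilon$. These bounds persist in the variable $s/\varepsilon$.

An amplitude satisfying these bounds defines a bounded operator $H^\nu(\mathbb R^3)\to H^{-\nu}(\mathbb R^3)$, with norm controlled by finitely many $C_{\beta\beta'}$ [19, Chs. 2–3]. The near remainder is therefore $O(\varepsilon^3\|\Lambda^\nu u\|\|\Lambda^\nu v\|)$. On a closed curve, apply the same bound on long intervals and take mean values, which is legitimate because the kernel has bounded range. This proves (9).

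## III. The Hamiltonian on the Curve

We now confine the particle, allowing also a real transverse potential $V\in L^\infty(\omega)$. Consider the form of $\Phi(-\Delta_\perp)+V$ on the closure of $C_c^\infty(\omega)$ in $H^\nu(\mathbb R^2)$. Its spectrum is discrete, by compact embedding. Let $E$ be its lowest eigenvalue, $\mathcal G$ the eigenspace, and $P$ the orthogonal projection onto $\mathcal G$. Write $u^\perp=u-Pu$.

The Hamiltonian in the tube is

$$
H_\varepsilon=\varepsilon^{-2}\big[\Phi(-\varepsilon^2\Delta)+V(y)-E\big], \tag{16}
$$

defined by its form on the closure of $C_c^\infty(\Omega_\varepsilon)$ in $H^\nu(\mathbb R^3)$. Let $q_\varepsilon$ be this form after transformation by $U$. For $\Phi=\lambda^\nu$ and $V=0$, the operator $(-\Delta)^\nu$ restricted to $\Omega_\varepsilon$ is $\varepsilon^{-2\nu}(E+\varepsilon^2H_\varepsilon)$.

The candidate limit acts on $L^2(S;\mathcal G)$:

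$$
H_c=P\,\Phi'(-\Delta_\perp)\Big(\Pi^2-\frac{\kappa^2}{4}\Big)P. \tag{17}
$$

Its coefficients are finite. Indeed, $\partial_\varphi^j\chi\in H^{\nu-j}$ for $\chi\in\mathcal G$, and (3) and (6) give

$$
|\langle u,\Phi'(-\Delta_\perp)v\rangle|\lesssim\|u\|_j\|v\|_{2\nu-2-j}\qquad(j\in\mathbb R). \tag{18}
$$

The leading matrix $A=P\Phi'(-\Delta_\perp)P$ is constant, and it is positive definite by (8). Thus $H_c$ is self-adjoint on $H^2(S;\mathcal G)$ and bounded below.

If $E$ is simple, choose its normalized eigenfunction $\chi$ real. The operator $\Phi'(-\Delta_\perp)\partial_\varphi$ is real and skew, so its expectation in $\chi$ vanishes. Then (17) reduces to (1). By (8), $B\ge0$, with equality exactly when $\chi$ is radial.

### A lower bound

Introduce the energy norm

$$
\|u\|_*=\varepsilon^{-1}\|u^\perp\|_\nu+\|\Lambda^{\nu-1}\Pi u\|+\|u\|.
$$

All norms on $\mathcal G$ are equivalent, and $\Lambda^{2\nu}\lesssim\langle\eta\rangle^{2\nu}+\sigma^2\Lambda^{2\nu-2}$. Therefore

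$$
\|u\|_\nu\lesssim\|u\|+\varepsilon\|u\|_*,\qquad N(u)\lesssim\|u\|_*. \tag{19}
$$

The gap above $E$ and the growth of $\Phi$ give

$$
\langle u,(\Phi(-\Delta_\perp)+V-E)u\rangle\gtrsim\|u^\perp\|_\nu^2.
$$

By (3), whenever $|\eta|\ge1$ or $|\sigma|\ge2$,

$$
\Phi(\sigma^2+\eta^2)-\Phi(\eta^2)=\sigma^2\int_0^1\Phi'(\eta^2+a\sigma^2)\,da\gtrsim\sigma^2\Lambda^{2\nu-2}.
$$

The difference is nonnegative everywhere. For each $|\sigma|\le2$, inequality (8) recovers the missing region $|\eta|\le1$. Hence

$$
\varepsilon^{-2}\big[Q^0_\varepsilon(u,u)+\langle u,(V-E)u\rangle\big]+\|u\|^2\gtrsim\|u\|_*^2.
$$

By (18) and (19), the curvature term in (9) contributes $O(\|u\|^2+\varepsilon^2\|u\|_*^2)$ to $q_\varepsilon$. For a sufficiently large fixed $\lambda_0$, we obtain

$$
q_\varepsilon(u,u)+\lambda_0\|u\|^2\gtrsim\|u\|_*^2. \tag{20}
$$

Increase $\lambda_0$ so that $H_c+\lambda_0\ge1$, and define

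$$
\mathcal R_\varepsilon=U(H_\varepsilon+\lambda_0)^{-1}U^{-1},\qquad \mathcal R_c=(H_c+\lambda_0)^{-1}P.
$$

### Comparison of the resolvents

Let $\|f\|=1$ and $F=\mathcal R_cf$. Let $F_\varepsilon$ be the part of $F$ whose $s$-frequencies, at fixed $y$, have modulus at most $1/\varepsilon$. This function belongs to the form domain, and

$$
\|F\|_{H^2(S;\mathcal G)}\lesssim1,\qquad \|F-F_\varepsilon\|_{H^1(S;\mathcal G)}\lesssim\varepsilon.
$$

Put $W=\langle\eta\rangle^{\nu-2}+\Lambda^{\nu-2}$. By (5), $\Pi^2F_\varepsilon$ is a finite sum of terms $c(s)f_\varepsilon^{(i)}(s)\partial_\varphi^j\chi$ with $i+j\le2$. Here $\chi\in\mathcal G$, $f_\varepsilon$ is a component of $F_\varepsilon$, and $c$ has bounded derivatives. The same holds for $\Pi F_\varepsilon$ with $i+j\le1$. Fact (a) and the frequency cutoff therefore give

$$
\|F_\varepsilon\|_*+\|W\Pi^2F_\varepsilon\|\lesssim1. \tag{21}
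$$

Next consider

$$
\rho(\sigma,\eta)=\Phi(\sigma^2+\eta^2)-\Phi(\eta^2)-\sigma^2\Phi'(\eta^2).
$$

For $|\sigma|\le|\eta|$, Taylor's theorem bounds $|\rho|$ by a constant times $\sigma^4|\eta|^{2\nu-4}$ if $|\eta|\ge1$, and $\sigma^4|\eta|^{\alpha-4}$ if $|\eta|\le1$. For $|\sigma|\ge|\eta|$ we use $|\rho|\le\Phi(2\sigma^2)+\sigma^2\Phi'(\eta^2)$. In all cases,

$$
|\rho|\lesssim|\sigma|^3\Lambda^{\nu-1}W+\sigma^2\Theta. \tag{22}
$$

By (7) and (21), every $v$ in the form domain satisfies

$$
\varepsilon^{-2}|\langle v,\rho F_\varepsilon\rangle|\lesssim r_\varepsilon\|v\|_*.
$$

Since $F_\varepsilon$ takes values in $\mathcal G$, the form of $\Phi(-\Delta_\perp)+V-E$ vanishes on the pair $(v,F_\varepsilon)$. Thus (9) gives

$$
q_\varepsilon(v,F_\varepsilon)=\big\langle v,\Phi'(-\Delta_\perp)(\Pi^2-\kappa^2/4)F_\varepsilon\big\rangle+O(r_\varepsilon\|v\|_*).
$$

By (18) and (21), replacing $v$ by $Pv$ on the right costs $O(\|v^\perp\|_\nu)=O(\varepsilon\|v\|_*)$. Hence

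$$
q_\varepsilon(v,F_\varepsilon)=\langle Pv,H_cF_\varepsilon\rangle+O(r_\varepsilon\|v\|_*). \tag{23}
$$

It remains to remove the cutoff on the right. The lower order terms of $H_c$ cost $O(\varepsilon\|v\|)$. The leading term costs $O(\|Pv_>\|)$, where $v_>$ contains the frequencies above $1/\varepsilon$.

To estimate $v_>$, use $\partial_s|_y=i\Pi+\vartheta\partial_\varphi$. By (a),

$$
\|\Lambda^{\nu-1}\partial_sv\|\lesssim N(v),
$$

with $\Lambda$ now formed at fixed $y$. For $|\sigma|\ge1$ we have $|\sigma|\Lambda^{\nu-1}\gtrsim\langle\eta\rangle^{-1}$, so $\|v_>\|_{-1}\lesssim\varepsilon\|v\|_*$. Also $\|v_>^\perp\|\le\varepsilon\|v\|_*$. Equivalence of norms on $\mathcal G$ now gives $\|Pv_>\|\lesssim\varepsilon\|v\|_*$.

Finally, $(H_c+\lambda_0)F=Pf$ and $|\langle v^\perp,f\rangle|\le\varepsilon\|v\|_*$. Therefore

$$
|(q_\varepsilon+\lambda_0)(v,\mathcal R_\varepsilon f-F_\varepsilon)|\lesssim r_\varepsilon\|v\|_*.
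$$

Take $v=\mathcal R_\varepsilon f-F_\varepsilon$ and apply (20):

$$
\|\mathcal R_\varepsilon f-F_\varepsilon\|_*\lesssim r_\varepsilon. \tag{24}
$$

Since $\|F-F_\varepsilon\|\lesssim\varepsilon$, we have proved the main result.

**Theorem 1.** *For the curves, frames, cross-sections and kinetic energies of Section II, and any real $V\in L^\infty(\omega)$, there are $\lambda_0,C,\varepsilon_0>0$ such that*

$$
\big\|U(H_\varepsilon+\lambda_0)^{-1}U^{-1}-(H_c+\lambda_0)^{-1}P\big\|\le Cr_\varepsilon\qquad(0<\varepsilon<\varepsilon_0).
$$

*The operator $H_c$ is given by (17), and by (1) when $E$ is simple. The constants depend on $\Phi$ only through $\nu$, $\alpha$, the constants in (3), and a lower bound for the transverse gap above $E$.*

In particular, on a closed curve each eigenvalue of $H_\varepsilon$ equals the corresponding eigenvalue of $H_c$ up to $O(r_\varepsilon)$. For $\Phi=\lambda$ we recover the known twisted-tube operator [6,7] with error $O(\varepsilon)$. For the clamped bilaplacian with a simple transverse ground state, $A=2\|\nabla\chi\|^2$.

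The level $E$ is automatically simple for $\Phi=\lambda^\nu$ with $\nu<1$, and for $\Phi=\sqrt{\mu^2+\lambda}-\mu$. Their transverse kinetic forms are integrals of $|u(y)-u(y')|^2$ against strictly positive kernels (see [20, §7.12] for the relativistic case). Passing to $|u|$ strictly lowers the energy of a real function that changes sign. Every real ground state therefore has one sign, which forces simplicity.

The rate $\varepsilon^\alpha$ for $\alpha<1$ is optimal. Take $\Phi=\lambda^{\alpha/2}$ and a straight untwisted tube. Then $\rho$ is homogeneous of degree $\alpha$, and negative for $\sigma\ne0$ by strict concavity. Since $\hat\chi(0)\ne0$, integration over $|\eta|\le|\sigma|$ gives

$$
\int\rho(\varepsilon k,\eta)|\hat\chi|^2d\eta\le-c\,\varepsilon^{2+\alpha}\qquad(1\le k\le2).
$$

At these wave numbers, the lowest energy of $H_\varepsilon$ is at most $Ak^2-c\varepsilon^\alpha$. The resolvents consequently differ by at least a constant times $\varepsilon^\alpha$.

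## IV. The Geometric Momentum on the Curve

In this section and the next, assume that $E$ is simple and $\nu\ge1/2$. The latter condition makes the Cartesian momentum $-i\nabla$ a bounded form on the form domain. The chain rule gives

$$
\mathbf p_\varepsilon:=U(-i\nabla)U^{-1}
=\Big[\hat t\,h^{-1/2}\Pi h^{-1/2}-\frac{i\boldsymbol\kappa}{2h}\Big]-\frac i\varepsilon\sum_je_j\partial_{y_j}. \tag{25}
$$

The bracket and the last term are separately Hermitian. This is the splitting of [3], written in the parallel frame and with a flat measure. The normal part is of size $1/\varepsilon$, so an estimate is needed before it can be discarded.

For a smooth coefficient $c$ with bounded derivatives, (a) and $1-\nu\le\nu$ give

$$
|\langle u,c\,\Pi v\rangle|\lesssim\|\Lambda^{1-\nu}u\|\,\|\Lambda^{\nu-1}\Pi v\|\lesssim\|u\|_*\|v\|_*.
$$

Hence the bracket is uniformly bounded as a form in the energy norm. It differs from $\hat t\Pi-i\boldsymbol\kappa/2$ by $O(\varepsilon)$ in the same sense.

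Since $\chi$ is real, $\langle\chi,\partial_{y_j}\chi\rangle=0$. The normal part is therefore bounded by a constant times

$$
\varepsilon^{-1}\big(\|u^\perp\|_\nu\|v\|_\nu+\|Pu\|_\nu\|v^\perp\|_\nu\big)\lesssim\|u\|_*\|v\|_*.
$$

Thus the whole of $\mathbf p_\varepsilon$ is uniformly bounded as a form in this norm.

In a matrix element of $\mathcal R_\varepsilon\mathbf p_\varepsilon\mathcal R_\varepsilon$, we can now use (21) and (24) to replace both states by their approximations $F_\varepsilon$, at cost $O(r_\varepsilon)$. Between these approximations the normal part vanishes exactly. The twisting term of $\Pi$ also vanishes, because $\langle\chi,\partial_\varphi\chi\rangle=0$. What remains, up to $O(\varepsilon)$, is

$$
\mathbf p_c=-i\Big(\hat t\,\partial_s+\frac{\boldsymbol\kappa}{2}\Big). \tag{26}
$$

Removing the frequency cutoffs costs a further $O(\varepsilon)$. This proves the following.

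**Theorem 2.** *If $E$ is simple and $\nu\ge1/2$, then*

$$
\|\mathcal R_\varepsilon\mathbf p_\varepsilon\mathcal R_\varepsilon-\mathcal R_c\mathbf p_c\mathcal R_c\|\le Cr_\varepsilon.
$$

The geometric momentum of [3] is thus the limit of the physical momentum, independently of the dispersion law. Moreover, $i[H_c,\gamma]=2A\mathbf p_c$, so it equals the velocity times the effective mass $1/(2A)$.

## V. The Force Operator

The force exerted by the walls and by $V$ is $\mathbf F_\varepsilon=i[UH_\varepsilon U^{-1},\mathbf p_\varepsilon]$, with time measured in the units of (16). As a form on the range of $\mathcal R_\varepsilon^2$, it satisfies

$$
\mathcal R_\varepsilon^2\mathbf F_\varepsilon\mathcal R_\varepsilon^2
=i\big[\mathcal R_\varepsilon\mathbf p_\varepsilon\mathcal R_\varepsilon,\ \mathcal R_\varepsilon\big].
$$

The same identity holds on the curve for $\mathbf F_c=i[H_c,\mathbf p_c]$. Both entries of the commutator converge in norm by Theorems 1 and 2.

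To compute the limit, use

$$
[-\partial_s^2,\ \hat t\partial_s+\boldsymbol\kappa/2]=-2\partial_s\boldsymbol\kappa\,\partial_s-\tfrac12\boldsymbol\kappa''.
$$

Adding the gradient of the potential in (1) gives

$$
\mathbf F_c=A\Big[-2\partial_s\boldsymbol\kappa\,\partial_s-\tfrac12\boldsymbol\kappa''+\tfrac14(\kappa^2)'\hat t\Big]-B(\vartheta^2)'\hat t. \tag{27}
$$

In the first term, the left $\partial_s$ acts on everything to its right.

**Theorem 3.** *Under the assumptions of Theorem 2,*

$$
\|\mathcal R_\varepsilon^2\mathbf F_\varepsilon\mathcal R_\varepsilon^2-\mathcal R_c^2\mathbf F_c\mathcal R_c^2\|\le Cr_\varepsilon.
$$

Where the Frenet frame exists, expanding the bracket in (27) reproduces the general force operator of [3], with $1/2m$ replaced by $A$. The last term is an additional tangential force caused by nonuniform twisting.

## VI. Momentum, Hamiltonian and Force for a Relativistic Particle on a Helix

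Take $V=0$, and let $c$ now denote the speed of light. The kinetic energy is

$$
\sqrt{m^2c^4+c^2p^2}-mc^2=\frac c\varepsilon\Phi_\mu(\varepsilon^2p^2),\qquad
\Phi_\mu(\lambda)=\sqrt{\mu^2+\lambda}-\mu,\qquad \mu=mc\varepsilon.
$$

Conditions (3) hold with $\nu=1/2$ and $\alpha=1$, uniformly for $0\le\mu\le\mu_0$. The transverse ground state is simple. Since $|\Phi_\mu-\Phi_{\mu'}|\le|\mu-\mu'|$, the gap is continuous in $\mu$ and has a positive minimum on this interval.

All three theorems therefore apply with error $O(\varepsilon\log(1/\varepsilon))$. They cover zero mass, fixed mass, and tubes whose width is comparable to the Compton wavelength.

The physical Hamiltonian is $cE/\varepsilon+c\varepsilon H_\varepsilon$. Its effective mass $M=1/(2c\varepsilon A)$ obeys

$$
\frac1{Mc^2}=\Big\langle\chi,\ \frac1{\sqrt{m^2c^4+c^2p_\perp^2}}\,\chi\Big\rangle,\qquad p_\perp=-\frac i\varepsilon\nabla_y. \tag{28}
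$$

Thus $Mc^2$ is the harmonic mean of the relativistic transverse energy. On every admissible curve, the geometric potential is $-\kappa^2/8M$.

For the helix $(R\cos\theta,R\sin\theta,Z\theta)$ with $Z\ne0$,

$$
\kappa=\frac R{R^2+Z^2},\qquad \tau=\frac Z{R^2+Z^2}.
$$

Let the cross-section follow the Frenet frame $\hat t,\hat n,\hat b$, so that $\vartheta=\tau$. In physical units, and with the transverse energy subtracted, we find

$$
\mathbf p_{\rm hlx}=-i\Big(\hat t\,\partial_s+\frac\kappa2\hat n\Big),
$$

$$
H_{\rm hlx}=\frac1{2M}\Big[-\partial_s^2+\frac{4(B/A)Z^2-R^2}{4(R^2+Z^2)^2}\Big],
$$

$$
\mathbf F_{\rm hlx}=\frac1{2M}\Big[2\kappa^2\hat t\,\partial_s+\hat n\Big(-2\kappa\partial_s^2+\frac{\kappa(\kappa^2+\tau^2)}2\Big)-2\kappa\tau\,\hat b\,\partial_s\Big].
$$

The effective potential is negative exactly when $R/|Z|>2\sqrt{B/A}$. For a circular cross-section, $B=0$ and it is always negative.

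## VII. Conclusion

The Hamiltonian of a spin zero particle on a curve has the da Costa form for every isotropic kinetic energy satisfying (3). Equations (10) and (15) identify the reason. The geometric potential comes from the difference between chord and arc, and is weighted by the same second moment of the kernel that fixes the longitudinal mass. Their ratio is therefore independent of the dispersion law.

For kinetic energies of order at least one and a simple transverse ground state, the geometric momentum and the force are limits of the corresponding 3D observables, with the same error bound as the Hamiltonian.

The proofs assume a smooth curve and hard walls. For the Laplacian itself, [7] requires less smoothness. Confinement without walls, confinement to surfaces, and the momentum limit for $\nu<1/2$ are not treated here.

## References

1. H. Jensen and H. Koppe, Ann. Phys. **63**, 586 (1971).
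2. R. C. T. da Costa, Phys. Rev. A **23**, 1982 (1981).
3. M. S. Shikakhwa and N. Chair, *Hamiltonian, Geometric Momentum and Force Operators for a Spin Zero Particle on a Curve: Physical Approach*, arXiv preprint (January 2024).
4. Q. H. Liu, L. H. Tang and D. M. Xun, Phys. Rev. A **84**, 042101 (2011).
5. P. Duclos and P. Exner, Rev. Math. Phys. **7**, 73 (1995).
6. G. Bouchitté, M. L. Mascarenhas and L. Trabucho, ESAIM Control Optim. Calc. Var. **13**, 793 (2007).
7. D. Krejčiřík and H. Šediváková, *The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions*, arXiv:1203.1189.
8. J. Wachsmuth and S. Teufel, arXiv:0907.0351; S. Haag, J. Lampart and S. Teufel, arXiv:1402.1067.
9. V. Ambrosio, L. Freddi and R. Musina, arXiv:1910.11611.
10. F. L. Bakharev and A. I. Nazarov, J. Spectr. Theory **13**, 707 (2023).
11. F. Bakharev and S. Matveenko, *Fractional Laplacian in bended strip*, arXiv:2511.19296.
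12. A. Braides, A. Pinamonti and M. Solci, arXiv:2603.13968.
13. R. Chen, *Fundamental gaps of the restricted fractional Laplacian on thin planar convex domains*, arXiv:2611.30610.
14. F. Ferraresso and L. Provenzano, arXiv:2108.03969.
15. W. Borrelli, N. Kerraoui and T. Ourmières-Bonafos, arXiv:2207.08700; N. Kerraoui, arXiv:2303.05814.
16. O. G. Smolyanov, H. v. Weizsäcker and O. Wittich, Potential Anal. **26**, 1 (2007); R. R. Coifman and S. Lafon, Appl. Comput. Harmon. Anal. **21**, 5 (2006).
17. L. Friedlander and M. Solomyak, arXiv:0705.4058.
18. R. L. Bishop, Amer. Math. Monthly **82**, 246 (1975).
19. H. Kumano-go, *Pseudo-Differential Operators* (MIT Press, 1981).
20. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001).
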